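\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\NO}{\mathcal{NO}_X}
\newcommand{\NOr}{\mathcal{NO}^r_X}
\newcommand{\qCNP}{q_{\mathrm{CNP}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\operatorname{\overline{span}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Essential right ideals and co-universal algebras]
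{Essential right ideals and co-universal algebras of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsen, Larsen, Sims and Vittadello proved that, under injectivity hypotheses, a compactly aligned product system over a quasi-lattice ordered group has a $C^*$-algebra which is co-universal for its injective gauge-compatible Nica covariant representations. We give a short and elementary proof of their theorem. We regard the product system as a semigroup with zero inside its Nica-Toeplitz algebra, and factor out the elements which become arbitrarily small on essential right ideals of this semigroup. The proof needs no Fell bundles, no $C^*$-envelopes and no structure theory for the core. It also yields the injectivity theorem of Sims and Yeend, on which the original proof depends.
\end{abstract}

\maketitle

\section{Introduction}

In 1997, Pimsner attached a Toeplitz algebra to each Hilbert bimodule over a $C^*$-algebra $A$, together with a quotient which generalises both Cuntz-Krieger algebras and crossed products by automorphisms \cite{Pimsner}. Katsura later adapted this quotient to arbitrary left actions, and showed that it is obtained by factoring out the largest gauge-invariant ideal which meets $A$ trivially \cite[Proposition~7.14]{Katsura}. Building on work of Nica \cite{Nica}, Fowler defined a Toeplitz algebra $\Tt_{\rm cov}(X)$ for a compactly aligned product system $X$ over a quasi-lattice ordered group $(G,P)$ \cite{Fowler}. Sims and Yeend then introduced a quotient $\NO$, the Cuntz-Nica-Pimsner algebra, and proved that it contains a copy of $A$ whenever $X$ is $\tilde\phi$-injective \cite{SY}.

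The main theorem of Carlsen, Larsen, Sims and Vittadello \cite[Theorem~4.1]{CLSV} is the analogue of Katsura's result in this setting. Suppose that the left actions are injective, or that $P$ is directed and $X$ is $\tilde\phi$-injective. The theorem says that among the $C^*$-algebras generated by injective gauge-compatible Nica covariant representations of $X$ there is a smallest one, $\NOr$, that its generating representation is Cuntz-Nica-Pimsner covariant, and that its coaction is normal. The proof in \cite{CLSV} analyses the core of $\Tt_{\rm cov}(X)$ as a direct limit, invokes the theorem of Sims and Yeend, pushes the gauge coaction down to $\NO$, and then compares Fell bundles using Exel's theory \cite{Exel}.

Two further approaches have since been developed. Sehnem constructed a covariance algebra for product systems over submonoids of groups, using representations of the core on a net of Hilbert modules indexed by the finite subsets of $G$ \cite{Sehnem19}. Dor-On and Katsoulis \cite{DK}, and then Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL}, obtained the co-universal algebra as a $C^*$-envelope, and so removed the injectivity hypotheses. That route rests on Hamana's existence theorem \cite{Hamana} together with Fell bundle theory. Sehnem showed in \cite{Sehnem22} that the two approaches agree in general; see \cite[Section~1.1]{Paraskevas} for a recent account of these developments.

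The purpose of this paper is to prove the theorem of \cite{CLSV} without any of this machinery. Sims and Yeend formulate their relations in terms of what happens for large elements of $P$. We ask instead what happens for large elements of \emph{$X$ itself}. Inside $\Tt_{\rm cov}(X)$, the product system is a semigroup with zero, and we say that a statement holds for large $\xi \in X$ if it holds on an essential right ideal of this semigroup. Nica covariance implies that if $w$ is a word in the generators and their adjoints, then $w\xi \in X$ for large $\xi$. Since injective representations are isometric on the fibres of $X$, they all agree on the norm of such a product. It follows quickly that
\[
\Ii := \{\, b \mid \text{for each $\varepsilon > 0$, $\|b\xi\| \le \varepsilon\|\xi\|$ for large $\xi \in X$} \,\}
\]
is an ideal which meets $A$ trivially, and which contains every element of the core that is killed by some injective representation. Tensoring the quotient by $\Ii$ with the regular representation of $G$ gives $\NOr$. Beyond basic $C^*$-algebra theory, we use only the Fock representation, Fell's absorption principle, and faithfulness of the slice map associated to the trace on $C^*_r(G)$.

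Our contribution is the proof; existence without injectivity hypotheses is already in \cite{DKKLL}. The closest earlier work is \cite[Section~3]{Sehnem19}, where an ideal of the core is defined by the vanishing of a limit of norms. For finite $F \subset P$, the summands of Sehnem's modules are the fibres of the right ideal $\bigcap_{p \in F} D_p$ below, and her proof that $A$ embeds in the covariance algebra contains the extension step of our Lemma~\ref{lem:Dp}. We work with all essential right ideals at once, and measure norms in $\Tt_{\rm cov}(X)$ itself. This removes the auxiliary modules and representations, gives an ideal of the whole algebra directly, and reduces the comparison with an arbitrary injective representation to one inequality. The definition of $\Ii$ is a metric version of Johnson's singular ideal of a ring \cite{Johnson}, and the proof of Lemma~\ref{lem:words} is the usual ring-theoretic argument. Testing elements of the core against vectors of $X$ goes back at least to \cite[Lemma~3.3]{CLSV}, and tensoring with the regular representation is the standard way to produce normal coactions (see \cite{Quigg}).

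Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:singular} we establish the properties of $\Ii$, and in Section~\ref{sec:couniversal} we deduce the main theorem. Section~\ref{sec:applications}, which is not needed for that theorem, relates our construction to $\NO$ and discusses more general semigroups.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{CLSV, SY}. Tensor products of $C^*$-algebras are minimal, homomorphisms preserve adjoints, and ideals of $C^*$-algebras are closed and two-sided.

\subsection{Product systems}

Let $(G,P)$ be a quasi-lattice ordered group. We use only that $P$ is a submonoid of the discrete group $G$ with $P \cap P^{-1} = \{e\}$, and that, for the order $p \le q \iff q \in pP$, any $p,q \in P$ with a common upper bound have a least one, $p \vee q$. If they have none, we write $p \vee q = \infty$. We call $P$ \emph{directed} if this never happens.

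A \emph{product system} over $P$ is a semigroup $X = \bigsqcup_{p \in P} X_p$ of right-Hilbert $A$--$A$ bimodules in which $X_e = A$, multiplication by $X_e$ gives the module actions, and multiplication induces isomorphisms $X_p \otimes_A X_q \cong X_{pq}$ for $p,q \ne e$. We put $d(x) := p$ for $x \in X_p$. The left actions $\phi_p \colon A \to \Ll(X_p)$ may be degenerate.

For $e \ne p \le s$, define $\iota^s_p \colon \Kk(X_p) \to \Ll(X_s)$ by $\iota^s_p(T)(xy) = (Tx)y$ for $x \in X_p$ and $y \in X_{p^{-1}s}$. Put $\iota^s_e := \phi_s$ on $\Kk(X_e) = A$, and $\iota^s_p := 0$ if $p \not\le s$. We call $X$ \emph{compactly aligned} if $\iota^{p \vee q}_p(S)\iota^{p \vee q}_q(T) \in \Kk(X_{p \vee q})$ for all $S \in \Kk(X_p)$ and $T \in \Kk(X_q)$ with $p \vee q < \infty$. From now on, $X$ is compactly aligned.

\subsection{Representations}

A \emph{representation} of $X$ in a $C^*$-algebra $B$ is a multiplicative map $\psi \colon X \to B$ which is linear on each fibre, is a homomorphism on $A$, and satisfies $\psi(x)^*\psi(y) = \psi(\langle x,y\rangle_A)$ when $d(x) = d(y)$. It is \emph{injective} if it is injective on $A$, in which case it is isometric on every fibre. It induces homomorphisms $\psi^{(p)} \colon \Kk(X_p) \to B$ with $\psi^{(p)}(x \otimes y^*) = \psi(x)\psi(y)^*$. It is \emph{Nica covariant} if
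\[
\psi^{(p)}(S)\psi^{(q)}(T) = \psi^{(p \vee q)}\big(\iota^{p \vee q}_p(S)\iota^{p \vee q}_q(T)\big)
\]
for all $S \in \Kk(X_p)$ and $T \in \Kk(X_q)$, where the right-hand side means $0$ if $p \vee q = \infty$. We write $\Tt := \Tt_{\rm cov}(X)$ for the $C^*$-algebra generated by a universal Nica covariant representation $i$, and $\psi_*$ for the homomorphism of $\Tt$ with $\psi_* \circ i = \psi$.

The Fock representation $L$ of $X$, by left multiplication on $\bigoplus_{s \in P} X_s$ (see \cite{Fowler}), satisfies $L^{(p)}(T) = \bigoplus_s \iota^s_p(T)$. It is Nica covariant because $s \ge p \vee q$ exactly when $s \ge p$ and $s \ge q$, and it is injective because $A$ acts faithfully on $X_e$. So $i$ is injective, and \emph{we identify each $X_p$ with the closed subspace $i(X_p)$ of $\Tt$, and $X$ with the union of these subspaces}. With this convention,
\begin{equation}\label{eq:cancel}
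X_p^*\xi \subset X_{p^{-1}s}
\quad\text{and}\quad
i^{(p)}(T)\xi = \iota^s_p(T)(\xi)
\qquad\text{if } p \le s,\ \xi \in X_s,\ T \in \Kk(X_p).
\end{equation}
For $p = e$ this is immediate. For $p \ne e$ it suffices to take $T = x \otimes y^*$ and $\xi = \eta\zeta$ with $\eta \in X_p$, and to note that $y^*\eta\zeta = \langle y,\eta\rangle_A\zeta$.

\subsection{Cuntz-Nica-Pimsner covariance}

Put $I_e := A$, and $I_q := \bigcap_{e < r \le q} \ker\phi_r$ for $q \ne e$. For $s \in P$, let
\[
\widetilde X_s := \bigoplus_{t \in P,\ t \le s} X_t \cdot I_{t^{-1}s},
\]
and let $\tilde\iota^s_p(T)$ be the restriction of $\bigoplus_t \iota^t_p(T)$ to $\widetilde X_s$. We call $X$ \emph{$\tilde\phi$-injective} if the left action $\tilde\phi_s$ of $A$ on $\widetilde X_s$ is injective for every $s$. Since $X_s$ is a summand of $\widetilde X_s$, this holds whenever all the $\phi_s$ are injective.

A statement holds \emph{for large $s \in P$} if each $q \in P$ lies below some $r$ such that the statement holds for all $s \ge r$. When $X$ is $\tilde\phi$-injective, a Nica covariant representation $\psi$ is \emph{CNP-covariant} if $\sum_{p \in F} \psi^{(p)}(T_p) = 0$ for every finite $F \subset P$ and all $T_p \in \Kk(X_p)$ such that
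\begin{equation}\label{eq:CNP}
\sum_{p \in F} \tilde\iota^s_p(T_p) = 0 \quad\text{for large } s \in P.
\end{equation}
The algebra $\NO$ is the quotient of $\Tt$ by the ideal generated by the corresponding elements $\sum_{p \in F} i^{(p)}(T_p)$, and $\qCNP$ denotes the quotient map.

\subsection{Coactions and the core}

Let $u_g$ be the canonical unitaries in $C^*(G)$, let $\lambda \colon u_g \mapsto \lambda_g$ be the regular representation, and let $\tau$ be the canonical trace on $C^*_r(G)$. A \emph{coaction} of $G$ on $B$ is an injective nondegenerate homomorphism $\beta \colon B \to B \otimes C^*(G)$ such that $(\beta \otimes \id)\circ\beta = (\id \otimes \delta_G)\circ\beta$, where $\delta_G(u_g) = u_g \otimes u_g$. It is \emph{normal} if $(\id \otimes \lambda)\circ\beta$ is injective. A representation $\psi \colon X \to B$ is \emph{gauge-compatible} if some coaction $\beta$ on $B$ satisfies $\beta(\psi(x)) = \psi(x) \otimes u_{d(x)}$ for all $x \in X$. We need two textbook facts \cite[Theorem~2.5.5 and Proposition~4.1.9]{BO}.
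\begin{itemize}
\item[(F1)] For every unitary representation $U$ of $G$, the representation $\lambda \otimes U$ is equivalent to a multiple of $\lambda$. Hence $\Delta(\lambda_g) = \lambda_g \otimes u_g$ defines a homomorphism $\Delta \colon C^*_r(G) \to C^*_r(G) \otimes C^*(G)$, and $(\id \otimes \lambda)\circ\Delta$ is injective.
\item[(F2)] For every $C^*$-algebra $Q$, the slice map $\id \otimes \tau \colon Q \otimes C^*_r(G) \to Q$ is faithful on positive elements.
\end{itemize}

The representation $x \mapsto x \otimes \lambda_{d(x)}$ is Nica covariant, because it induces the maps $T \mapsto i^{(p)}(T) \otimes 1$. Let $\delta_\lambda \colon \Tt \to \Tt \otimes C^*_r(G)$ be the associated homomorphism. A \emph{word} is a finite product of elements of $X \cup X^*$ in $\Tt$, and its \emph{degree} is the corresponding product of the elements $d(x)^{\pm1}$ in $G$. A word $w$ of degree $g$ satisfies $\delta_\lambda(w) = w \otimes \lambda_g$, so nonzero words, and in particular nonzero elements of $X$, have only one degree. The words span a dense subspace of $\Tt$, and the closed span $\Ff$ of those of degree $e$ is the \emph{core}. The contraction
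\[
E := (\id \otimes \tau) \circ \delta_\lambda
\]
fixes the words of degree $e$ and kills the others, so $E(\Tt) = \Ff$.

\section{Analysis of the singular ideal}\label{sec:singular}

In this section we define $\Ii$ and prove the three properties of it from which the main theorem follows. All products and norms are taken in $\Tt$.

\begin{dfn}
The \emph{extensions} of $\xi \in X$ are $\xi$ itself and the products $\xi\zeta$ with $\zeta \in X$. A \emph{right ideal} of $X$ is a subset $D \subset X$ with $0 \in D$ and $DX \subset D$. It is \emph{essential} if every nonzero element of $X$ has a nonzero extension in $D$.
\end{dfn}

The right ideal $X$ is essential. So is the intersection of two essential right ideals, since we can extend into the first and then into the second.

\begin{lemma}\label{lem:Dp}
For each $p \in P$, the set
\[
D_p := \{\, \xi \in X \mid X_p^*\xi = \{0\} \,\} \cup \bigcup_{s \ge p} X_s
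\]
is an essential right ideal of $X$.
\end{lemma}

\begin{proof}
It is clearly a right ideal. Fix a nonzero $\xi \in X_t$. We claim that
\begin{equation}\label{eq:orth}
\text{if $p \vee t = \infty$ or $\xi X_{t^{-1}(p \vee t)} = \{0\}$, then $X_p^*\xi = \{0\}$.}
\end{equation}
In the second case, \eqref{eq:cancel} shows that $\iota^{p \vee t}_t(\xi \otimes \xi^*)$, which is the map $\eta \mapsto \xi(\xi^*\eta)$, is zero. So in both cases Nica covariance gives $yy^*\xi\xi^* = 0$ for all $y \in X_p$. Then $z := y^*\xi$ satisfies $(z^*z)^2 = \xi^*(yy^*\xi\xi^*)yy^*\xi = 0$, proving the claim. Thus either $\xi \in D_p$, or $\xi$ has a nonzero extension in $X_{p \vee t} \subset D_p$.
\end{proof}

Combining the definition of $D_p$ with \eqref{eq:cancel}, we see that for $T \in \Kk(X_p)$,
\begin{equation}\label{eq:onDp}
X_p^*\xi \subset X
\quad\text{and}\quad
i^{(p)}(T)\xi = \iota^s_p(T)(\xi)
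\qquad\text{for all } s \in P \text{ and } \xi \in D_p \cap X_s.
\end{equation}

\begin{lemma}\label{lem:words}
If $w$ is a word and $D$ is an essential right ideal of $X$, then $w^{-1}D := \{\, \xi \in X \mid w\xi \in D \,\}$ is an essential right ideal of $X$.
\end{lemma}

\begin{proof}
It is clearly a right ideal. Since $(w_1w_2)^{-1}D \supset w_2^{-1}(w_1^{-1}D)$, we may assume by induction that $w \in X_p \cup X_p^*$ for some $p$. Any nonzero element of $X$ has a nonzero extension $\xi \in D_p$, and then $w\xi \in X$ by \eqref{eq:onDp}. If $w\xi \in D$, we are done. If not, then $w\xi \ne 0$, so there exists $\zeta \in X$ with $0 \ne w\xi\zeta \in D$, and $\xi\zeta$ is a nonzero extension in $w^{-1}D$.
\end{proof}

\begin{dfn}
The \emph{singular ideal} $\Ii$ consists of all $b \in \Tt$ with the following property: for each $\varepsilon > 0$ there is an essential right ideal $D$ of $X$ such that $\|b\xi\| \le \varepsilon\|\xi\|$ for all $\xi \in D$.
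\end{dfn}

\begin{prop}\label{prp:singular}
The set $\Ii$ is an ideal of $\Tt$, and it has the following properties.
\begin{enumerate}
\item $\Ii \cap A = \{0\}$.
\item If $\psi$ is an injective Nica covariant representation of $X$, then $\ker(\psi_*) \cap \Ff \subset \Ii$.
\item If $X$ is $\tilde\phi$-injective and the operators $T_p \in \Kk(X_p)$, $p \in F$, satisfy \eqref{eq:CNP}, then $\sum_{p \in F} i^{(p)}(T_p) \in \Ii$.
\end{enumerate}
\end{prop}

\begin{proof}
Since essential right ideals are closed under finite intersections, $\Ii$ is a subspace, and it is visibly a closed left ideal. If $\|b\xi\| \le \varepsilon\|\xi\|$ on $D$ and $w$ is a word, then $\|bw\xi\| \le \varepsilon\|w\|\,\|\xi\|$ on $w^{-1}D$. So $\Ii w \subset \Ii$ by Lemma~\ref{lem:words}, and $\Ii$ is an ideal.

(1) If not, $\Ii \cap A$ contains a positive element $a$ of norm $1$. The element $h := (a - \frac12)_+$ of $A \subset X$ is nonzero and satisfies $ha^2h \ge \frac14h^2$. Hence every extension $\xi$ of $h$ satisfies $\xi^*a^2\xi \ge \frac14\xi^*\xi$, and so $\|a\xi\| \ge \frac12\|\xi\|$. Every essential right ideal contains a nonzero extension of $h$, contradicting $a \in \Ii$.

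(2) Fix $b \in \ker(\psi_*) \cap \Ff$ and $\varepsilon > 0$. Choose a finite sum $c = \sum_k w_k$ of words of degree $e$ with $\|b - c\| \le \varepsilon$, so that $\|\psi_*(c)\| \le \varepsilon$. The right ideal $D := \bigcap_k w_k^{-1}X$ is essential by Lemma~\ref{lem:words}. If $\xi \in D \cap X_t$, then each $w_k\xi$ is a word of degree $t$ which lies in $X$, and so lies in $X_t$. Hence $c\xi \in X_t$. Since $\psi_*$ is isometric on $X_t$,
\[
\|c\xi\| = \|\psi_*(c)\psi_*(\xi)\| \le \varepsilon\|\xi\|.
\]
Thus $\|b\xi\| \le 2\varepsilon\|\xi\|$ for all $\xi \in D$.

(3) Put $c := \sum_{p \in F} i^{(p)}(T_p)$. It suffices to show that the right ideal $\{\, \eta \in X \mid c\eta = 0 \,\}$ is essential. By Lemma~\ref{lem:Dp}, any nonzero element of $X$ has a nonzero extension $\xi \in \bigcap_{p \in F} D_p$, say of degree $t$. By \eqref{eq:CNP}, there exists $q \in P$ such that $\sum_{p \in F} \tilde\iota^{tq}_p(T_p) = 0$. Since $\tilde\phi_q(\xi^*\xi) \ne 0$, there exist $r \le q$ in $P$ and $\zeta \in X_r \cdot I_{r^{-1}q}$ with $\xi^*\xi\zeta \ne 0$. So $\eta := \xi\zeta$ is nonzero. It lies in $D_p$ for each $p \in F$, and in the summand $X_{tr} \cdot I_{r^{-1}q}$ of $\widetilde X_{tq}$. By \eqref{eq:onDp},
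\[
c\eta = \sum_{p \in F} \iota^{tr}_p(T_p)(\eta) = \sum_{p \in F} \tilde\iota^{tq}_p(T_p)(\eta) = 0. \qedhere
\]
\end{proof}

\section{The co-universal $C^*$-algebra}\label{sec:couniversal}

We can now prove the main theorem. Each of the two alternative hypotheses of \cite[Theorem~4.1]{CLSV} implies that $X$ is $\tilde\phi$-injective, so the statement below contains that result.

\begin{theorem}\label{thm:main}
Let $(G,P)$ be a quasi-lattice ordered group and let $X$ be a compactly aligned product system over $P$. There is a triple $(\NOr, j^r_X, \nu^n)$ with the following two properties.
\begin{enumerate}
\item The $C^*$-algebra $\NOr$ is generated by the injective Nica covariant representation $j^r_X$ of $X$, and $\nu^n$ is a coaction of $G$ on $\NOr$ with $\nu^n(j^r_X(x)) = j^r_X(x) \otimes u_{d(x)}$ for all $x \in X$.
\item Whenever a $C^*$-algebra $B$ is generated by an injective gauge-compatible Nica covariant representation $\psi$ of $X$, there is a surjective homomorphism $\varphi \colon B \to \NOr$ with $\varphi \circ \psi = j^r_X$.
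\end{enumerate}
The coaction $\nu^n$ is normal, and if $X$ is $\tilde\phi$-injective, then $j^r_X$ is CNP-covariant. For any other triple $(C,\rho,\gamma)$ satisfying \textup{(1)} and \textup{(2)}, there is an isomorphism $\varphi \colon C \to \NOr$ with $\varphi \circ \rho = j^r_X$, and $\varphi$ is equivariant for $\gamma$ and $\nu^n$.
\end{theorem}

\begin{proof}
Let $\pi \colon \Tt \to Q := \Tt/\Ii$ be the quotient map, and define
\[
\sigma := (\pi \otimes \id) \circ \delta_\lambda, \qquad
\NOr := \sigma(\Tt) \subset Q \otimes C^*_r(G), \qquad
j^r_X := \sigma \circ i.
\]
Then $j^r_X$ is Nica covariant and generates $\NOr$. We have $\sigma(c) = \pi(c) \otimes 1$ for $c \in \Ff$. So $j^r_X$ is injective by Proposition~\ref{prp:singular}(1), and if $X$ is $\tilde\phi$-injective, then $j^r_X$ is CNP-covariant by Proposition~\ref{prp:singular}(3).

Let $\Delta$ be as in (F1). For a word $w$ of degree $g$, the map $\id_Q \otimes \Delta$ sends $\sigma(w) = \pi(w) \otimes \lambda_g$ to $\sigma(w) \otimes u_g$. So it restricts to a homomorphism $\nu^n \colon \NOr \to \NOr \otimes C^*(G)$. The coaction identity holds on each $\sigma(w)$, and hence everywhere. The products $\nu^n(\sigma(w))(b \otimes u_{g^{-1}h}) = \sigma(w)b \otimes u_h$, with $b \in \NOr$ and $h \in G$, span a dense subspace, so $\nu^n$ is nondegenerate. The map $(\id \otimes \lambda) \circ \nu^n$ is a restriction of $\id_Q \otimes ((\id \otimes \lambda) \circ \Delta)$, which is injective by (F1). Thus $\nu^n$ is a normal coaction, and (1) holds.

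For (2), we must show that $\ker\psi_* \subset \ker\sigma$. Let $\beta$ be a coaction for which $\psi$ is gauge-compatible. Checking on words gives
\[
\psi_* \circ E = \big(\id \otimes (\tau \circ \lambda)\big) \circ \beta \circ \psi_*.
\]
So if $\psi_*(b) = 0$, then $E(b^*b) \in \ker(\psi_*) \cap \Ff$, and $E(b^*b) \in \Ii$ by Proposition~\ref{prp:singular}(2). Hence
\[
(\id \otimes \tau)\big(\sigma(b)^*\sigma(b)\big) = \pi(E(b^*b)) = 0,
\]
and $\sigma(b) = 0$ by (F2). Therefore $\varphi(\psi_*(b)) := \sigma(b)$ defines the required surjection.

Finally, if $(C,\rho,\gamma)$ also satisfies (1) and (2), then we obtain homomorphisms in both directions between $C$ and $\NOr$ which match up $\rho(x)$ and $j^r_X(x)$ for all $x$. They are mutually inverse and equivariant, because this is so on generators.
\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection*{The Cuntz-Nica-Pimsner algebra}

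Parts (1) and (3) of Proposition~\ref{prp:singular} give $\ker(\qCNP) \cap A \subset \Ii \cap A = \{0\}$. So we recover \cite[Theorem~4.1]{SY}.

\begin{cor}
If $X$ is $\tilde\phi$-injective, then the universal CNP-covariant representation of $X$ is injective.
\end{cor}

Under the hypotheses of \cite{CLSV}, the uniqueness assertion of Theorem~\ref{thm:main} identifies our triple with the one constructed there. Those hypotheses are needed only for the further statement that the CNP relations account for all of $\Ii \cap \Ff$. We include a proof to show where they enter; it follows \cite[Section~3]{CLSV}.

\begin{prop}\label{prp:core}
Suppose that every $\phi_p$ is injective, or that $P$ is directed and $X$ is $\tilde\phi$-injective. Then $\Ii \cap \Ff = \ker(\qCNP) \cap \Ff$, so the canonical surjection $\NO \to \NOr$ is injective on $\qCNP(\Ff)$. If $G$ is amenable, this surjection is an isomorphism.
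\end{prop}

\begin{proof}
We know that $\ker(\qCNP) \subset \Ii$. Put $B_p := i^{(p)}(\Kk(X_p))$. Since $X_p = \clsp B_pX_p$, Nica covariance and \eqref{eq:cancel} show that $X_p^*X_q = \{0\}$ if $p \vee q = \infty$, and that otherwise
\[
X_p^*X_q \subset \clsp X_p^*B_{p \vee q}X_q \subset \clsp X_{p^{-1}(p \vee q)}X_{q^{-1}(p \vee q)}^*.
\]
Applying this repeatedly to words shows that $\sum_p B_p$ is dense in $\Ff$. If $F \subset P$ is finite and contains $p \vee q$ whenever $p,q \in F$ and $p \vee q < \infty$, then $B_F := \sum_{p \in F} B_p$ is a $*$-algebra. It is closed by induction on $|F|$: if $m$ is minimal in $F$, then $B_F$ is the sum of the $C^*$-subalgebra $B_m$ and the ideal $B_{F \setminus \{m\}}$ of $\overline{B_F}$. The $B_F$ form a directed family with dense union in $\Ff$, so the union of the $\Ii \cap B_F$ is dense in $\Ii \cap \Ff$.

It therefore suffices to verify \eqref{eq:CNP} when $c = \sum_{p \in F} i^{(p)}(T_p)$ belongs to $\Ii$. For $\xi \in X_t \cap \bigcap_{p \in F} D_p$, the element $\eta := c\xi = \sum_p \iota^t_p(T_p)(\xi)$ of $X_t$ satisfies $\eta^*\eta \in \Ii \cap A = \{0\}$. So we need only check, for each $p \in F$, that every summand of $\widetilde X_s$ lies in $D_p$ for large $s \in P$.

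If the left actions are injective, then $\widetilde X_s = X_s$. For large $s$, either $p \le s$ or $p \vee s = \infty$, and then $X_s \subset D_p$ by \eqref{eq:orth}. If $P$ is directed, then $p \le s$ for large $s$. For such $s$, take $t \le s$ and $\xi \in X_t \cdot I_{t^{-1}s}$. Either $p \le t$, or $e < t^{-1}(p \vee t) \le t^{-1}s$ and hence $\xi X_{t^{-1}(p \vee t)} = \{0\}$. So again $\xi \in D_p$ by \eqref{eq:orth}.

Now let $G$ be amenable, and suppose that $\sigma(b) = 0$. Then $E(b^*b) \in \Ii \cap \Ff \subset \ker(\qCNP)$, so $(\qCNP \otimes \id)(\delta_\lambda(b)) = 0$ by (F2). Applying the trivial character of $C^*_r(G)$ in the second factor gives $\qCNP(b) = 0$.
\end{proof}

Together with Theorem~\ref{thm:main}(2), this gives the gauge-invariant uniqueness theorem of \cite{CLSV} for amenable $G$.

\begin{example}
Let $P = \NN$ and $X_n = \CC$. Then $\Tt$ is generated by the unilateral shift $S$, and $X = \bigcup_n \CC S^n$. Every nonzero right ideal of $X$ is essential and contains all but finitely many fibres. So $\Ii = \{\, b \mid \|bS^n\| \to 0 \,\}$ is the ideal of compact operators, and $\NOr \cong C(\TT)$.

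Now regard $\NN$ as the submonoid generated by one of the free generators of $\FF_2^+$, and let all the other fibres be zero. This is \cite[Example~3.9]{CLSV}, for which the CNP relations are vacuous and $\NO = \Tt$ \cite[Remark~4.2]{CLSV}. Adding zero fibres changes the meaning of ``for large $s \in P$'', but it does not change the semigroup $X \subset \Tt$. So $\Ii$ is unchanged, and our construction again gives $C(\TT)$.
\end{example}

\subsection*{More general semigroups}

\begin{rmk}
Let $X$ be any product system over any submonoid $P$ of $G$. In place of Nica covariance, consider the condition
\begin{equation}\label{eq:general}
\psi(X_p)^*\psi(\xi) = \{0\} \text{ whenever $\xi$ has no nonzero extension of degree in $pP$.}
\end{equation}
The Fock representation satisfies \eqref{eq:general}, and the condition is preserved by tensoring with $\lambda$ and by composing with homomorphisms. Let $\Tt$ now be the universal $C^*$-algebra for representations satisfying \eqref{eq:general}. Then Lemma~\ref{lem:Dp} holds by definition. Lemma~\ref{lem:words}, parts (1) and (2) of Proposition~\ref{prp:singular}, and the proof of Theorem~\ref{thm:main} apart from the CNP assertion, make no other use of Nica covariance or of least upper bounds. So they produce a co-universal algebra, with a normal coaction, for the injective gauge-compatible representations satisfying \eqref{eq:general}. Co-universal properties in this generality were obtained in \cite{Sehnem22}, using $C^*$-envelopes and the covariance algebra.
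\end{rmk}

\end{document}
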